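\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\art}{art}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\title{Unit id\`eles and Brauer groups of K3 surfaces with complex multiplication}
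\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valloni proved that from a CM field $E$ and a number field $K$ one can compute a finite list of groups containing $\Br(\overline{X})^{G_K}$ for every K3 surface $X/K$ with CM by $\Oo_E$. We give a one-page proof, in which the main theorem of complex multiplication is applied to a single id\`ele and the bound is read off from a determinant. No class group is computed, and the order of complex multiplication need not be maximal. We also give a short derivation of Valloni's description of the fields of moduli. Finally, we recover his list for $K=E=\Q(\sqrt{-3})$ and reduce the one for $K=E=\Q(i)$ from thirteen groups to nine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Shimura and Taniyama expresses the Galois action on the torsion of a CM abelian variety in terms of id\`eles. Rizov \cite{Riz05,Riz10} obtained the corresponding reciprocity law for K3 surfaces, and Valloni \cite{Val21} used it to restrict their Brauer groups. The purpose of this note is to shorten the passage from the reciprocity law to the Brauer group. All K3 surfaces are projective, and $T(X)\subset \mathrm{H}^2(X,\Z(1))$ is the transcendental lattice of a complex K3 surface $X$.

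\begin{defi}
Let $E$ be a CM field. A complex K3 surface $X$ has \emph{CM by $E$} if $\End_{\Hdg}(T(X)_\Q)\cong E$ and $\dim_E T(X)_\Q=1$. It has \emph{CM by $\Oo_E$}, or is \emph{principal}, if in addition $\Oo_E$ preserves $T(X)$. For a K3 surface over a number field $K\subset\C$, these terms refer to $X_\C$.
\end{defi}

Once $X$ is given, we embed $E$ in $\C$ through its action on $\mathrm{H}^{2,0}(X)$. This gives a meaning to the compositum $KE$, and $[KE:E]\leq [K:\Q]$ whatever the embedding is.

\subsection{Brauer groups and our results}
For a K3 surface $X$ over a number field $K$, the group $\Br(\overline{X})^{G_K}$ is finite by a theorem of Skorobogatov and Zarhin \cite{SZ08}. It contains the transcendental Brauer group of $X$, so effective bounds for it are of use in computing the Brauer--Manin obstruction, see Kresch and Tschinkel \cite{KT11}. The result that we reprove is \cite[Theorem 1.3]{Val21}.

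\begin{thm}[Valloni]\label{thm:algorithm}
From a CM field $E$ and a number field $K$ one can compute, by an algorithm, a finite list of groups in which $\Br(\overline{X})^{G_K}$ appears for every K3 surface $X/K$ with CM by $\Oo_E$.
\end{thm}

Our list is given by a formula. Let $w$ be the number of roots of unity in $E$, let $\Nm$ be the norm from $E$ to $\Q$, and choose $0\neq\theta\in\Oo_E$ with $\bar\theta=-\theta$. For $n\geq1$ put
\begin{equation}\label{eq:cn}
a\coloneqq 1+3\theta,\qquad b\coloneqq 1+3\Nm(a)\theta,\qquad
c_n\coloneqq (a^{nw}-\bar a^{nw})(b^{nw}-\bar b^{nw}).
\end{equation}

\begin{thm}\label{thm:bound}
The elements $c_n$ are non-zero. Let $X$ be a K3 surface over a number field $K$ with CM by $E$, principal or not, and let $n=[KE:E]$. Then $\Br(\overline{X})^{G_K}$ is finite, of order dividing $\Nm(c_n)$.
\end{thm}

Theorem \ref{thm:algorithm} follows, for all orders of $E$ at once: with $d=[K:\Q]$, compute the positive integers $\Nm(c_1),\dots,\Nm(c_d)$ and list the abelian groups whose order divides one of them. The data are effective, since one can take $\theta=y-\bar y$ for any $y\in\Oo_E$ with $y\neq\bar y$, and find $w$ by factoring over $E$ the cyclotomic polynomials of degree at most $[E:\Q]$.

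Several related bounds are known. Orr and Skorobogatov \cite{OS18} proved that for CM K3 surfaces the order of $\Br(\overline{X})^{G_K}$ is bounded in terms of $[K:\Q]$ alone, by a constant that is not explicit. Balestrieri, Johnson and Newton \cite{BJN23} found explicit bounds for Kummer surfaces of products of CM elliptic curves. Monnet \cite{Mon25} started from Valloni's formulas and deduced bounds for principal surfaces that are polynomial in $[K:\Q]$. The integer $\Nm(c_n)$ grows exponentially in $n$, so it does not compete with these. For principal surfaces, however, a finite search among the divisors of $c_n$ gives back Valloni's own list (Section \ref{sec:applications}).

\subsection{Strategy of the proof and fields of moduli}
The proof in \cite[Sections 6--11]{Val21} classifies transcendental lattices with level structure by ideal lattices and identifies their fields of moduli with certain abelian extensions $F_I/E$. It then computes $[F_I:E]$ by an ambiguous class number formula for ray class groups, and estimates a Tate cohomology group that occurs in the answer. The list is finite because $[F_I:E]$ grows with the ideal $I$.

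We use none of these steps. The invariants of $G_K$ are fixed by any one of its elements, so it suffices to exhibit one element whose action is known exactly and has no eigenvalue $1$. Rizov's theorem, which is also the starting point of \cite{Val21}, determines the action of an element of $G_{KE}$ only up to an unknown factor in $E^\times$. If the element comes from a \emph{unit} id\`ele, this factor is a root of unity, and it disappears in the $w$-th power. The fixed points are then counted by a determinant, which does not depend on the lattice. The finiteness theorem of \cite{SZ08} and the algebraicity of Hodge endomorphisms are not needed either.

The use of unit id\`eles is classical for CM abelian varieties: see Serre and Tate \cite{ST68} and, for explicit bounds of this kind, Silverberg \cite{Sil88}, Lombardo \cite{Lom17}, and Gaudron and R\'emond \cite{GR18}. For K3 surfaces, Taelman \cite[Section 4]{Tae16} removes the unknown factor in the same way in order to identify a power of Frobenius. The pair $a,b$ imitates the familiar use of two primes of good reduction to bound the torsion of an elliptic curve. What we add is the observation that these devices prove Theorem \ref{thm:algorithm} directly.

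The description of the fields of moduli \cite[Theorem 1.4]{Val21} has independent interest, and we prove it too. For a non-zero ideal $I\subset\Oo_E$ let
\[
S_I\coloneqq\{s\in\A_{E,f}^\times : us/\bar s\in\widehat{\Oo}_E^\times\text{ and }us/\bar s\equiv1 \bmod I\text{ for some }u\in U\},
\]
where $U\coloneqq\{u\in E: u\bar u=1\}$, which equals $\{e/\bar e:e\in E^\times\}$ by Hilbert's Theorem 90. The group $S_I$ contains $E^\times$ and the unit id\`eles congruent to $1$ modulo $I\bar I$. Class field theory therefore attaches to it a finite abelian extension $F_I/E$.

\begin{thm}[Valloni]\label{thm:moduli}
Suppose that the complex K3 surface $X$ has CM by $\Oo_E$, and let $\sigma\in\Aut(\C/E)$.
\begin{enumerate}
\item The automorphism $\sigma$ is trivial on $F_I$ if and only if there is a Hodge isometry $f\colon T(X)\xrightarrow{\sim}T(X^\sigma)$ such that $f^*\circ\sigma^*$ is the identity on $\Br(X)[I]$.
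\item If $X$ has Picard rank at least $12$, then $\sigma$ is trivial on $F_{\Oo_E}$ if and only if $X^\sigma\cong X$.
\end{enumerate}
Thus, over $E$, the pair $(T(X),\Br(X)[I])$ has field of moduli $F_I$, and in case \textup{(2)} the surface $X$ has field of moduli $F_{\Oo_E}$.
\end{thm}

Our proof of this theorem is Valloni's computation, carried out on $T(X)$ itself so that no classification of lattices is required. It plays no part in the proof of Theorem \ref{thm:bound}.

\subsection*{Notation}
\begin{itemize}
\item For a number field $K\subset\C$ we write $\overline{K}$ for its algebraic closure in $\C$, $G_K=\Gal(\overline{K}/K)$, and $\overline{X}=X\times_K\overline{K}$.
\item For a finitely generated $\Z$-module $M$ we put $M_\Q=M\otimes\Q$ and $\widehat{M}=M\otimes\widehat{\Z}$.
\item A \emph{unit id\`ele} is an element $x=(x_\ell)_\ell$ of the subgroup $\widehat{\Oo}_E^\times=\prod_\ell(\Oo_E\otimes\Z_\ell)^\times$ of the finite id\`eles $\A_{E,f}^\times$. Here $\ell$ runs over the rational primes.
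\item $\mu(E)$ is the group of roots of unity in $E$. All conjugates of an element of $U$ have absolute value $1$, so Kronecker's theorem gives $U\cap\Oo_E=\mu(E)$.
\end{itemize}

\section{K3 surfaces with CM and their Brauer groups}\label{sec:brauer}

We collect here the standard facts that we use. Let $X$ be a complex K3 surface and $H=\mathrm{H}^2(X,\Z(1))$. The Kummer sequence identifies $\Br(X)$ with $(H/\NS(X))\otimes\Q/\Z$, see \cite[Chapter 18]{Huy16}. As $H$ is unimodular, orthogonal projection identifies $H/\NS(X)$ with the dual lattice $T(X)^\vee\subset T(X)_\Q$. Hence
\begin{equation}\label{eq:brauer}
\Br(X)\cong T(X)^\vee\otimes\Q/\Z=\Hom(T(X),\Q/\Z).
\end{equation}
For a Hodge isometry $f\colon T(X)\xrightarrow{\sim}T(Y)$ we write $f^*\colon\Br(Y)\to\Br(X)$ for the transpose map. On dual lattices it is given by $f^{-1}$.

For $\sigma\in\Aut(\C)$, let $X^\sigma$ be the base change of $X$ along $\sigma$. The isomorphism of schemes $X^\sigma\to X$ acts on \'etale cohomology compatibly with cup products, divisor classes and the Kummer sequence. It thus gives an isometry
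\[
\sigma^*\colon\widehat{T}(X)\xrightarrow{\sim}\widehat{T}(X^\sigma),
\]
which induces the pullback $\Br(X)\to\Br(X^\sigma)$ under \eqref{eq:brauer}. If $X$ comes from a number field $K$ fixed by $\sigma$, then $X^\sigma=X$, and $\sigma^*$ is the Galois action on the geometric Brauer group, which is the same over $\overline{K}$ and over $\C$.

Suppose now that $X$ has CM by $E$. The adjoint of $e\in E$ for the intersection form is $\bar e$, so the group of Hodge isometries of $T(X)_\Q$ is $U$; see \cite{Zar83} or \cite[Section 2]{Tae16}. If $X$ is principal, $T(X)$ and $T(X)^\vee$ are isomorphic to fractional ideals. In that case the finite $\Oo_E$-submodules of $\Br(X)$ are the modules
\begin{equation}\label{eq:torsion}
\Br(X)[I]=I^{-1}T(X)^\vee/T(X)^\vee\cong\Oo_E/I,
\end{equation}
where $I$ runs over the non-zero ideals of $\Oo_E$.

\section{The main theorem of complex multiplication}

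Since $E$ is totally imaginary, the Artin map is a surjective homomorphism $\art\colon\A_{E,f}^\times\to\Gal(E^{\ab}/E)$. The following is \cite[Corollary 3.17]{Riz05}, published as \cite[Corollary 3.9.2]{Riz10}; see also \cite[Section 2]{Tae16}.

\begin{thm}[Rizov]\label{thm:rizov}
Let $X$ be a complex K3 surface with CM by $E$. If $\sigma\in\Aut(\C/E)$ and $s\in\A_{E,f}^\times$ satisfy $\sigma|_{E^{\ab}}=\art(s)$, then there is a Hodge isometry $\eta\colon T(X)_\Q\xrightarrow{\sim}T(X^\sigma)_\Q$ such that
\[
\sigma^*=\eta\circ (s/\bar s)\qquad\text{on }\widehat{T}(X)_\Q.
\]
\end{thm}

\begin{rmk}
Rizov states this for the primitive cohomology of a polarization, with the reflex norm $r(s)$ of the Hodge cocharacter in place of $s/\bar s$. Hodge isometries respect transcendental parts, so one may restrict to $T(X)_\Q$. Now $T(X)\otimes\C$ is a sum of lines indexed by the embeddings $\varphi\colon E\to\C$. The Hodge cocharacter has weight $1$ on the line of the given embedding, $-1$ on the conjugate line and $0$ elsewhere. Taking the product of its conjugates, we find that $r(e)$ acts on the line of $\varphi$ by $\varphi(e)/\varphi(\bar e)$, that is, $r(e)=e/\bar e$. Other sign conventions invert $s/\bar s$, which has no effect on our theorems.
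\end{rmk}

\section{Unit id\`eles and Galois invariants}\label{sec:proof}

This section contains the whole proof of Theorem \ref{thm:bound}, and hence of Theorem \ref{thm:algorithm}.

\begin{prop}\label{prop:units}
Let $X$ be a K3 surface over a number field $K$ with CM by $E$, and let $n=[KE:E]$. For every $x\in\widehat{\Oo}_E^\times$ there are $\sigma\in\Aut(\C/KE)$ and $\zeta\in\mu(E)$ such that $\sigma^*=\zeta\,(x/\bar x)^n$ on $\widehat{T}(X_\C)_\Q$.
\end{prop}

\begin{proof}
The group $\Gal(KE\cap E^{\ab}/E)$ has order dividing $n$, so $\art(x^n)$ is trivial on $KE\cap E^{\ab}$. It therefore extends to some $\sigma\in\Aut(\C/KE)$. Since $X_\C^\sigma=X_\C$, the isometry $\eta$ of Theorem \ref{thm:rizov} is an element $\zeta\in U$, and $\sigma^*=\zeta(x/\bar x)^n$.

For each $\ell$, the element $\zeta(x_\ell/\bar x_\ell)^n$ of $E\otimes\Q_\ell$ preserves the lattice $T(X_\C)\otimes\Z_\ell$, so it is integral over $\Z_\ell$. As $x_\ell$ is a unit, $\zeta\in\Oo_E\otimes\Z_\ell$. Hence $\zeta\in U\cap\Oo_E=\mu(E)$.
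\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Both $a$ and $b$ have the form $1+3t$ with $t\in\Oo_E$ and $\bar t=-t\neq0$. If $c_n=0$, then for one of them $1+3t=\xi(1-3t)$ with $\xi\in\mu(E)$. So $3$ divides $\xi-1$, whereas $|\Nm(\xi-1)|\leq2^{[E:\Q]}<\Nm(3)$. This forces $\xi=1$ and $t=0$, a contradiction.

Since $b\equiv1\bmod\Nm(a)$, the integers $\Nm(a)$ and $\Nm(b)$ are coprime. We can thus define unit id\`eles $x$ and $g$ by
\begin{equation}\label{eq:idele}
x_\ell\coloneqq\begin{cases}a&\text{if }\ell\nmid\Nm(a),\\ b&\text{if }\ell\mid\Nm(a),\end{cases}
\qquad\qquad g\coloneqq(x/\bar x)^{nw}.
\end{equation}
From $g_\ell-1=\bar x_\ell^{-nw}(x_\ell^{nw}-\bar x_\ell^{nw})$ we see that
\begin{equation}\label{eq:divides}
g_\ell-1\ \text{ divides }\ c_n\ \text{ in }\Oo_E\otimes\Z_\ell,\text{ for every }\ell.
\end{equation}

Let $\sigma$ be given by Proposition \ref{prop:units} for this $x$. Then $\sigma^w$ fixes $K$ and acts as $g$. In particular $g_\ell-1$ is an endomorphism of the lattice $\Lambda\coloneqq T(X_\C)^\vee\otimes\Z_\ell$. Its determinant is $\Nm(g_\ell-1)$, because $\dim_ET(X_\C)_\Q=1$, and by \eqref{eq:divides} this divides the non-zero integer $\Nm(c_n)$ in $\Z_\ell$. By \eqref{eq:brauer}, the $\ell$-primary part of $\Br(\overline{X})^{G_K}$ is a subgroup of
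\[
\ker\bigl(g_\ell-1\colon\Lambda_\Q/\Lambda\to\Lambda_\Q/\Lambda\bigr)\cong\Lambda/(g_\ell-1)\Lambda,
\]
whose order is the exact power of $\ell$ dividing that determinant. The product of these orders over all $\ell$ divides $\Nm(c_n)$.
\end{proof}

\section{Fields of moduli and applications}

From now on all K3 surfaces are principal.

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
(1) Choose $s$ with $\art(s)=\sigma|_{E^{\ab}}$, and let $\eta$ be as in Theorem \ref{thm:rizov}. The Hodge isometries $T(X)_\Q\to T(X^\sigma)_\Q$ are the maps $f=\eta\circ u^{-1}$ with $u\in U$, and for such a map
\[
f^{-1}\circ\sigma^*=us/\bar s.
\]
A lattice is determined by its completion, and $\widehat{T}(X^\sigma)=\sigma^*\widehat{T}(X)$. So $f$ sends $T(X)$ onto $T(X^\sigma)$ exactly when $us/\bar s$ sends $\widehat{T}(X)$ onto itself, that is, when $us/\bar s\in\widehat{\Oo}_E^\times$. In this case $f^*\circ\sigma^*$ is multiplication by $us/\bar s$ on $\Br(X)$. By \eqref{eq:torsion} it is the identity on $\Br(X)[I]$ exactly when $us/\bar s\equiv1\bmod I$. Hence the required $f$ exists if and only if $s\in S_I$, which means that $\sigma$ is trivial on $F_I$.

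(2) By (1) with $I=\Oo_E$, it suffices to show that $X\cong X^\sigma$ if and only if $T(X)$ and $T(X^\sigma)$ are Hodge isometric. The condition is clearly necessary. Conversely, $T(X)$ is an even lattice of signature $(2,r-2)$ with $r\leq10$, and by \cite[Theorem 1.14.4]{Nik80} any two primitive embeddings of such a lattice into the K3 lattice differ by an isometry of the latter. A Hodge isometry $T(X)\cong T(X^\sigma)$ therefore extends to an isometry $\mathrm{H}^2(X,\Z)\cong\mathrm{H}^2(X^\sigma,\Z)$. The extension preserves $\mathrm{H}^{2,0}$, so $X\cong X^\sigma$ by the global Torelli theorem \cite[Chapter 7, Theorem 5.3]{Huy16}.
\end{proof}

\subsection{Applications to Brauer groups}\label{sec:applications}
For $K\supset E$, Valloni's algorithm lists the groups $\Oo_E/I$ for which $I=\bar I$ and $[F_I:E]$ divides $[K:E]$. Part (1) of the next corollary, which is due to him, shows that this list is valid. Part (2) shows that it is finite, with no need for a formula for $[F_I:E]$.

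\begin{cor}\label{cor:list}\leavevmode
\begin{enumerate}
\item If $X/K$ has CM by $\Oo_E$ and $E\subset K$, then $\Br(\overline{X})^{G_K}=\Br(\overline{X})[I]$ for a non-zero ideal $I$ with $I=\bar I$ and $F_I\subset K$.
\item If $I$ is any non-zero ideal such that $[F_I:E]$ divides $n$, then $I$ divides $c_n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{thm:rizov}, each element of $G_K$ acts by an id\`ele $h$ with $h\bar h=1$, and $h$ is a unit because it maps $\widehat{T}(X_\C)$ onto itself. The finite group $\Br(\overline{X})^{G_K}$ is thus an $\Oo_E$-submodule, say $\Br(\overline{X})[I]$, and every such $h$ is congruent to $1$ modulo $I$. As $h-1=-h(\bar h-1)$, the same holds modulo $\bar I$. So $\Br(\overline{X})[\bar I]\subset\Br(\overline{X})[I]$, and $I=\bar I$. Theorem \ref{thm:moduli}(1) with $f=\mathrm{Id}$ gives $F_I\subset K$.

(2) Let $x$ and $g$ be as in \eqref{eq:idele}. Then $x^n\in S_I$, so $u(x/\bar x)^n$ is a unit congruent to $1$ modulo $I$ for some $u\in U$. It follows that $u\in U\cap\Oo_E=\mu(E)$. Taking $w$-th powers gives $g\equiv1\bmod I$, and we conclude by \eqref{eq:divides}.
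\end{proof}

\begin{rmk}
For each of the finitely many divisors $I$ of $c_n$, the degree $[F_I:E]$ can be found by a finite search. It is the index of the image of $S_I$ in the ray class group modulo $I\bar I$, and ray class groups are computable \cite[Chapter 4]{Coh00}. The class of an ideal $J$ prime to $I\bar I$ lies in that image if and only if $\bar JJ^{-1}$ has a generator $u\in U$ with $u\equiv1\bmod I$. There are finitely many candidates for $u$, since it lies in a given lattice and all its conjugates have absolute value $1$.
\end{rmk}

In small cases it is quicker to apply Proposition \ref{prop:units} without raising to the $w$-th power. Let $K=E$ be imaginary quadratic, and let $I=\bar I$ be as in Corollary \ref{cor:list}(1). Given $0\neq e\in\Oo_E$, take $x_\ell=e$ for $\ell\nmid\Nm(e)$ and $x_\ell=1$ otherwise. The proposition shows that \emph{the part of $I$ prime to $\Nm(e)$ divides $e-\zeta\bar e$ for some $\zeta\in\mu(E)$}. Two values of $e$ are enough for each of the two examples of \cite[Section 11.1]{Val21}.

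\begin{enumerate}
\item (Gaussian integers) For $K=E=\Q(i)$ we find:
\[
\begin{array}{c|c|l}
e&\Nm(e)&e-\zeta\bar e\text{, up to units}\\ \hline
2+i&5&1+i,\ \ 2,\ \ 4,\ \ 3(1+i)\\
3+2i&13&1+i,\ \ 4,\ \ 6,\ \ 5(1+i)
\end{array}
\]
By the first row, $I$ is prime to $13$ and $I\neq(6)$. The second row then shows that $I$ divides $4$, $3(1+i)$ or $5(1+i)$. Since $I=\bar I$, the group $\Br(\overline{X})^{G_K}$ is one of
\begin{gather*}
0,\quad\Z/2,\quad(\Z/2)^2,\quad\Z/4\times\Z/2,\quad(\Z/4)^2,\\
(\Z/3)^2,\quad(\Z/3)^2\times\Z/2,\quad(\Z/5)^2,\quad(\Z/5)^2\times\Z/2.
\end{gather*}
In particular the other four groups in Valloni's list, namely $\Z/8\times\Z/4$, $(\Z/8)^2$, $(\Z/6)^2$ and $(\Z/10)^2$, do not occur.

\item (Eisenstein integers) For $K=E=\Q(\delta)$, with $\delta=\sqrt{-3}$ and $\omega=(-1+\delta)/2$, we find:
\[
\begin{array}{c|c|l}
e&\Nm(e)&e-\zeta\bar e\text{, up to units}\\ \hline
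3+\omega&7&\delta,\ \ 2\delta,\ \ 3\delta,\ \ 1,\ \ 4,\ \ 5\\
4+\omega&13&\delta,\ \ 3\delta,\ \ 4\delta,\ \ 2,\ \ 5,\ \ 7
\end{array}
\]
By the first row $I$ is prime to $13$, and if it is also prime to $7$ it divides $2\delta$, $3\delta$, $4$ or $5$. Otherwise it divides $7$, by the second row. Since $I=\bar I$, the group $\Br(\overline{X})^{G_K}$ is one of
\begin{gather*}
0,\quad\Z/3,\quad(\Z/3)^2,\quad\Z/9\times\Z/3,\quad(\Z/2)^2,\\
(\Z/2)^2\times\Z/3,\quad(\Z/4)^2,\quad(\Z/5)^2,\quad(\Z/7)^2,
\end{gather*}
in agreement with \cite{Val21}.
\end{enumerate}

\end{document}
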